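\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cl}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The planar Least Gradient Problem in arbitrary Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
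We give necessary and sufficient conditions for the existence, and for the uniqueness, of solutions to the least gradient problem which attain the boundary datum in the trace sense. The domain is any bounded Lipschitz domain in the plane, possibly multiply connected, and the datum is any integrable function. For continuous data the conditions involve only finite systems of geodesics. They also characterize the existence of a solution continuous up to the boundary, which we show to be unique. Finally, we determine the domains in which every continuous datum admits a solution. We prove that uniqueness for continuous data holds in all $C^{1,1}$ domains and fails in a domain which is $C^{1,\alpha}$ for every $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary and let $g\in L^1(\bd)$. We consider the least gradient problem
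\begin{equation}\label{LGP}
\min\Big\{\int_\Omega|Du| \;:\; u\in BV(\Omega),\ Tu=g\Big\},
\end{equation}
where $T$ is the trace operator. Since $T$ is not continuous under $L^1$ convergence, the minimum need not be attained. Our aim is to decide for which pairs $(\Omega,g)$ it is.

Sternberg, Williams and Ziemer \cite{SWZ} proved that \eqref{LGP} has a unique solution, continuous on $\cl$, when $\Omega$ is strictly convex and $g$ is continuous. Sufficient conditions on $g$ were later found for convex polygons \cite{RS1,RS2} and for annuli \cite{DG1}. The work closest to ours is that of Dweik, Rybka and Sabra \cite{DRS}. For piecewise monotone continuous data of bounded variation, they characterize solvability in convex domains, and they give sufficient conditions for existence, uniqueness and continuity in simply connected ones. The latter conditions require a partition of $\Omega$ which forces the rays of a Euclidean optimal transport to stay in $\Omega$. They are not necessary, see Example \ref{ex:annulus}.

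Here we obtain conditions which are both necessary and sufficient, with no further hypothesis on $\Omega$ or $g$. Three changes are needed. Lengths must be measured inside $\cl$. If $\Omega$ has holes, competing curves must be homologous. Finally, level lines must be allowed to touch $\bd$, and to bend there, on sets of zero length.

Our first result, Theorem \ref{thm:L1}, covers all $g\in L^1(\bd)$. A solution exists exactly when almost every set $\{g>t\}$ has an admissible matching by chords, and it is unique exactly when almost all these matchings are. For such general data a matching may be countably infinite. For $g\in BV(\bd)$ the test is finite at each level, see Corollary \ref{cor:BV}. If $\Omega$ is simply connected, it reads as follows: match the initial and the terminal points of the arcs of $\{g>t\}$ at the least total geodesic distance, and check that for some optimal matching the geodesics meet $\bd$ in a null set. Our second result, Theorem \ref{thm:C}, gives a test of the same finite kind for every continuous $g$, of bounded variation or not. It also characterizes the data having a solution in $C(\cl)$, and shows that they have no other solution. The hypotheses of \cite{DRS} are a special case, see Remark \ref{rem:DRS}.

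These criteria settle two questions about the domain. In Theorem \ref{thm:all} we prove that \emph{every} continuous datum has a solution if and only if the set
\begin{equation}\label{Z}
Z=\{p\in\bd:\ p\text{ is the centre of an open half-disc contained in }\Omega\}
\end{equation}
has zero length. Such a domain need be neither convex nor simply connected. In Theorem \ref{thm:unique} we prove that a continuous datum has at most one solution if $\Omega$ has an exterior disc at each boundary point. Examples \ref{ex:polygon} and \ref{ex:holder} show that without this assumption a smooth datum may have infinitely many solutions, all discontinuous.

Let us indicate the other related results and the origin of our tools. Not every $L^1$ function on a circle is the trace of a least gradient function \cite{ST}, and the description of those which are is mentioned as an open problem in \cite{Kl}. Data which are continuous almost everywhere are solvable under strict convexity or positive mean curvature assumptions \cite{G2,Kl}; see \cite{JMN,LMSS,G3} for related barrier conditions. Non-uniqueness for continuous data was known for weighted problems \cite{LMSS}. Working level by level goes back to \cite{BDG,SWZ}, and was applied to $BV$ data in strictly convex planar domains in \cite{G1}. Comparison by unions and intersections of minimizers is also standard, see e.g.\ \cite{LMSS,Kl}. Rotating $Du$ to obtain a Beckmann problem is the idea of \cite{GRS}, developed in \cite{DS,DG1,DG2,G4}. Our conditions (M1)--(M3) are modelled on (H1)--(H3) of \cite{DRS}. Countable cyclically monotone families of pairs also appear in the theory of Lipschitz-free spaces \cite{AR}.

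Section \ref{sec:prelim} collects what we need about the relaxed problem and about shortest systems of curves. Section \ref{sec:exist} contains the criteria. In Section \ref{sec:geom} we apply them to the two questions about the domain.

\medskip
\paragraph{\bf Notation}
We write $\xi^\perp=(-\xi_2,\xi_1)$ and $D^\perp w=(Dw)^\perp$. The boundary is oriented by $\tau=\nu^\perp$, where $\nu$ is the outer normal. On $\bd$, ``null'' and ``a.e.'' refer to $\cH$. We always put $A_t=\{g>t\}\subset\bd$. The extension of $w\in BV(\Omega)$ by zero is $\bar w$, the perimeter is $P$, and the total mass of a measure $S$ is $\|S\|$. A \emph{chord} is a segment $[a,b]$ with $a\ne b$ in $\bd$ and $]a,b[\,\subset\Omega$. The length of a curve $\gamma$ is $L(\gamma)$, and $d(x,y)$ is the least length of a curve joining $x$ to $y$ in $\cl$. A subset of $\bd$ is \emph{elementary} if it has finitely many connected components.

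\section{Preliminaries on the relaxed problem and on shortest networks}\label{sec:prelim}

\subsection{The relaxed problem}
For $u\in BV(\Omega)$ we set
\[
J_g(u)=|Du|(\Omega)+\int_{\bd}|Tu-g|\,d\cH,\qquad m(g)=\inf J_g,
\]
and $J_g=+\infty$ on the rest of $L^1(\Omega)$. It is known that $J_g$ is lower semicontinuous in $L^1(\Omega)$, that it has a minimizer, and that $m(g)$ is the infimum in \eqref{LGP}, see \cite{MRS,GM}. We call a minimizer of $J_g$ a \emph{minimizer for $g$}, and reserve the word \emph{solution} for \eqref{LGP}. Thus the solutions are the minimizers with trace $g$, and every minimizer $u$ is a solution for the datum $Tu$. Clearly $m$ is a seminorm which vanishes on constants, and $m(g)\le\|g\|_{L^1}$.

We identify sets with their characteristic functions. So we write $J_A(E)$ and $m(A)$ for $A\subset\bd$ and $E\subset\Omega$, and we speak of \emph{minimizing sets} and \emph{solution sets} for $A$. For $u\in BV(\Omega)$, whenever $\{u>t\}$ has finite perimeter, the description of traces by Lebesgue points gives
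\begin{equation}\label{trace}
T\chi_{\{u>t\}}=\chi_{\{Tu>t\}}\quad\text{a.e. on }\{Tu\neq t\}.
\end{equation}
Together with the coarea formula, this yields
\begin{equation}\label{coarea}
J_g(u)=\int_\R J_{A_t}(\{u>t\})\,dt .
\end{equation}

\begin{lemma}\label{lem:basic}
(1) If $g_1\le g_2$ and $u_i$ is a minimizer for $g_i$, then $u_1\wedge u_2$ is a minimizer for $g_1$ and $u_1\vee u_2$ is a minimizer for $g_2$.

(2) If $u$ is a minimizer for $g$, then $\{u>t\}$ is a minimizing set for $A_t$, for every $t$. In particular, minimizing sets always exist and $m(g)=\int_\R m(A_t)\,dt$.

(3) An integer valued minimizer for a set $A$ is a characteristic function.
\end{lemma}

\begin{proof}
(1) We have $|D(u_1\wedge u_2)|(\Omega)+|D(u_1\vee u_2)|(\Omega)\le|Du_1|(\Omega)+|Du_2|(\Omega)$. Moreover, $|a\wedge b-g_1|+|a\vee b-g_2|\le|a-g_1|+|b-g_2|$ for real $a,b$. Hence $J_{g_1}(u_1\wedge u_2)+J_{g_2}(u_1\vee u_2)\le m(g_1)+m(g_2)$.

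(2) Let $\psi(r)=\min\{(r-t)^+,\eps\}$. By \eqref{coarea},
\[
J_{\psi(g)}(\psi(u))+J_{g-\psi(g)}(u-\psi(u))=m(g)\le m(\psi(g))+m(g-\psi(g)).
\]
So $\psi(u)/\eps$ is a minimizer for $\psi(g)/\eps$. We let $\eps\to0$, using the lower semicontinuity of $J$ and the continuity of $m$. The formula for $m(g)$ then follows from \eqref{coarea}.

(3) For integer valued $w$, formula \eqref{coarea} gives
\[
J_A(w)\ge J_A(\{w\ge1\})+P(\{w\ge2\};\R^2)+P(\{w\le-1\};\R^2).\qedhere
\]
\end{proof}

A minimizing set $E$ locally minimizes perimeter in $\Omega$. By the planar regularity theorem \cite{Gi}, it has an open representative, which we always use, with the following property. Each point of $\Omega$ is the centre of a disc in which $E$ is empty, or the whole disc, or a half-disc. Thus $\Omega\cap\partial E$ is a locally finite union of disjoint open chords, which we call the \emph{chords of $E$}. Since nested concentric half-discs of equal radius coincide,
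\begin{equation}\label{nested}
\text{two chords of nested minimizing sets which meet in $\Omega$ are equal.}
\end{equation}

\subsection{Networks}
Choose a point $z_j$ in each bounded component of $\R^2\setminus\cl$. There are finitely many of them, and none if $\Omega$ is simply connected. Put $\omega_j(x)=(x-z_j)^\perp/|x-z_j|^2$.

\begin{definition}
Two finite $\R^2$-valued measures $S,S'$ on $\cl$ are \emph{homologous}, $S\sim S'$, if $\dv S=\dv S'$ as distributions in $\R^2$ and $\langle S,\omega_j\rangle=\langle S',\omega_j\rangle$ for all $j$.
\end{definition}

An oriented rectifiable curve $\gamma$ defines the measure $\langle\cur\gamma,\xi\rangle=\int_\gamma\xi\cdot dx$. For a measurable $A\subset\bd$ we put $\cur A=\tau\,\cH\llcorner A$. A finite measure is \emph{integer rectifiable} if it has the form $\theta\xi\,\cH\llcorner R$, with $R$ countably rectifiable, $\xi$ a unit tangent to $R$ and $\theta$ integer valued. This class contains $\cur\gamma$, $\cur A$ and $D^\perp\bar w$ for integer valued $w\in BV(\Omega)$. It is closed under sums converging in mass.

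We use Federer's decomposition theorem \cite[4.2.25]{Fe}. If $S$ is integer rectifiable with compact support and $\dv S$ is a finite sum of signed Dirac masses, then there are at most countably many simple rectifiable curves $\gamma_i$, closed or not, with
\begin{equation}\label{federer}
S=\sum_i\cur{\gamma_i},\qquad \|S\|=\sum_iL(\gamma_i),\qquad \|\dv S\|=\sum_i\|\dv\cur{\gamma_i}\| .
\end{equation}
As there is no cancellation, these curves lie in $\spt S$.

The next lemma is the equivalence with the Beckmann problem from \cite{GRS,DS}, in a form which allows holes.

\begin{lemma}\label{lem:beck}
The measures on $\cl$ homologous to $\cur A$ are exactly the measures
\begin{equation}\label{SA}
S_A(w):=\cur A+D^\perp\bar w=D^\perp w+(\chi_A-Tw)\,\tau\,\cH\llcorner\bd,\qquad w\in BV(\Omega).
\end{equation}
We have $\|S_A(w)\|=J_A(w)$. If $S_A(w)$ is integer rectifiable, then $w$ is integer valued.
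\end{lemma}

\begin{proof}
The identity in \eqref{SA} is the Gauss--Green formula, and it gives the value of the mass. The divergence-free measures on $\cl$ are the measures $D^\perp W$, where $W\in BV(\R^2)$ has compact support and is locally constant outside $\cl$. For such $W$,
\[
\langle D^\perp W,\omega_j\rangle=\langle DW,\nabla\log|\cdot-z_j|\rangle=-2\pi W(z_j).
\]
So $D^\perp W\sim0$ if and only if $W=0$ outside $\cl$. If $D^\perp W$ is integer rectifiable, then by \eqref{federer} it is a sum of Jordan curves. These bound regions $U_i$ with $\sum|U_i|<\infty$, and $W=\sum\pm\chi_{U_i}$.
\end{proof}

\begin{definition}
A \emph{network} is a finite, possibly empty, family $\Gamma$ of nonconstant oriented rectifiable curves in $\cl$. Its measure $\cur\Gamma$ and its length $L(\Gamma)$ are the sums of those of its curves. We also write $\Gamma$ for the union of the curves. We say that $\Gamma$ is \emph{shortest} if $L(\Gamma)\le L(\Gamma')$ whenever $\cur{\Gamma'}\sim\cur\Gamma$. It \emph{spans} an elementary set $B$ if $\cur\Gamma\sim\cur B$. It is \emph{reduced} if its curves are simple, none of them is homologous to $0$, and no non-closed curve starts where another one ends.
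\end{definition}

For elementary $B$ we have $\dv\cur B=\sum_{i=1}^N(\delta_{p_i}-\delta_{q_i})$ with $2N$ distinct points, which we call the \emph{ends} of $B$. A reduced network spanning $B$ consists of $N$ curves, from $p_i$ to $q_{\sigma(i)}$ for a permutation $\sigma$, and possibly of some closed curves around holes. Each of the latter has length at least $\ell_0=\min_j\dist(z_j,\cl)>0$.

\begin{lemma}\label{lem:reduce}
Let $S$ be an integer rectifiable measure on $\cl$ whose divergence is a finite sum of signed Dirac masses. Then there is a reduced network with $\cur\Gamma\sim S$ and $L(\Gamma)\le\|S\|$, such that $\cur\Gamma=S$ in the case of equality.
\end{lemma}

\begin{proof}
In \eqref{federer}, only finitely many curves are non-closed or have length at least $\ell_0$. We discard all closed curves homologous to $0$.
\end{proof}

\begin{proposition}\label{prop:net}
Let $B$ be elementary. The measures $\cur\Gamma$ of the shortest networks spanning $B$ are exactly the measures $S_B(E)$ of the minimizing sets for $B$. Each of them comes from a reduced shortest network. If $\Gamma$ is shortest and $\cur\Gamma=S_B(E)$, then $\Gamma=\spt S_B(E)$ and
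\begin{equation}\label{contact}
\Gamma\cap\bd=\{T\chi_E\neq\chi_B\}\quad\text{up to a null set.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:beck}, a network spanning $B$ satisfies $\cur\Gamma=S_B(w)$ with $w$ integer valued, and
\begin{equation}\label{chain}
L(\Gamma)\ge\|\cur\Gamma\|=J_B(w)\ge m(B).
\end{equation}
If $E$ is a minimizing set, Lemma \ref{lem:reduce} applied to $S_B(E)$ gives a reduced network spanning $B$ of length at most $m(B)$. By \eqref{chain} it is shortest, its length is $m(B)$, and its measure is $S_B(E)$. Consequently every shortest network spanning $B$ gives equality in \eqref{chain}, and then $w$ is a minimizing set by Lemma \ref{lem:basic}(3). Finally, $L(\Gamma)=\|\cur\Gamma\|$ means that $|\cur\Gamma|$ is the sum of the arclength measures of the curves. The last assertions now follow from \eqref{SA}.
\end{proof}

From now on we identify shortest networks spanning $B$ which have the same measure, and we take them reduced. If $\Omega$ is simply connected, they are the families of geodesics from $p_i$ to $q_{\sigma(i)}$, where $\sigma$ solves the assignment problem
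\begin{equation}\label{assign}
\min_\sigma\ \sum_{i=1}^N d(p_i,q_{\sigma(i)}).
\end{equation}

\subsection{Shortest curves near the boundary}
A \emph{chart} is a rectangle which, after a rigid motion, has the form $Q=(-r,r)\times(-4\Lambda r,4\Lambda r)$ with $\Omega\cap Q=\{x\in Q:x_2>h(x_1)\}$, where $h$ is $\Lambda$-Lipschitz and $h(0)=0$. We fix a countable family $\mathcal Q$ of charts such that each boundary point lies in arbitrarily small members of $\mathcal Q$. We first recall the classical taut string lemma.

\begin{lemma}\label{lem:string}
Let $a,b\in\cl\cap Q$ with $a_1<b_1$. There is a unique shortest curve from $a$ to $b$ in $\cl\cap Q$. It is the graph of the least concave function $k\ge h$ on $[a_1,b_1]$ with $k(a_1)=a_2$, $k(b_1)=b_2$. Among the continuous concave functions with these properties, $k$ is the only one which is affine on each component of $\{k>h\}$.
\end{lemma}

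\begin{proof}
Extend $h$ continuously by constants, and let $\gamma$ be a shortest curve from $a$ to $b$ in its closed epigraph. It is locally straight off the graph of $h$. Between two points with the same abscissa it is a vertical segment, so the abscissa is monotone along $\gamma$. A subarc lying strictly below the segment joining its endpoints could be replaced by that segment. Hence every non-vertical subarc lies above the segment joining its endpoints. The upper end of a maximal vertical piece would lie off the graph, so it would be $a$ or $b$, and the piece would pass below $[a,b]$. Thus $\gamma$ is the graph of a continuous concave $k$, affine on each component of $\{k>h\}$. Any such function lies below all concave majorants of $h$ with the same end values. So it is unique, and its graph lies in $Q$.
\end{proof}

We say that $\Omega$ satisfies the \emph{exterior disc condition} if each point of $\bd$ lies on the boundary of an open disc disjoint from $\Omega$. The radius may depend on the point.

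\begin{lemma}\label{lem:local}
Let $\gamma$ be a curve of a reduced shortest network, and suppose that $p\in\gamma\cap\bd$ is not an endpoint of $\gamma$. Then:

(1) $p$ belongs to the set $Z$ defined in \eqref{Z};

(2) if $\gamma$ contains a segment ending at $p$, the line of this segment lies in $\cl$ near $p$;

(3) if $\Omega$ satisfies the exterior disc condition and $\gamma\cap\bd$ is null near $p$, then near $p$ the curve $\gamma$ is a segment tangent to every exterior disc at $p$.
\end{lemma}

\begin{proof}
Take a chart $Q\ni p$ and a subarc of $\gamma$ in $Q$ with $p$ in its interior. Curves in the contractible set $\cl\cap Q$ with the same endpoints are homologous, so this subarc is shortest in $\cl\cap Q$. It cannot be a vertical segment through $p$. Hence it is the graph of a function $k$ as in Lemma \ref{lem:string}. A supporting line of $k$ at $p$ lies above $h$, which proves (1) and (2).

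In (3), we may assume that $\{k=h\}$ is Lebesgue null. The measure $\mu=-k''\ge0$ is concentrated on this set, so it is singular. Let $x$ be an interior point of the interval with $k(x)=h(x)$. The exterior disc at $(x,h(x))$ provides a smooth function touching $h$, and hence $k$, from below at $x$. Thus for small $\rho$
\[
\tfrac\rho2\,\mu\big([x-\tfrac\rho2,x+\tfrac\rho2]\big)\le 2k(x)-k(x+\rho)-k(x-\rho)\le c_x\rho^2 .
\]
But a singular measure $\mu$ has infinite density $\mu$-almost everywhere. Therefore $\mu=0$ and the subarc is a segment. It avoids each exterior disc at $p$, so it is tangent to it.
\end{proof}

We say that a line $\ell$ \emph{supports} a chart $Q$ if $\ell$ meets $\bd\cap Q$ and $\ell\cap Q\subset\cl$.

\begin{lemma}\label{lem:support}
A line supporting $Q$ is the graph of an affine function $\lambda$ with $\lambda\ge h$ on $(-r,r)$. Any two such lines meet in $Q$. Only countably many chords can be prolonged within $\cl$ beyond both of their endpoints.
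\end{lemma}

\begin{proof}
A supporting line is not vertical and touches $h$ locally from above. So its slope is at most $\Lambda$ in absolute value, and it stays in $Q$ over $(-r,r)$. Hence $\lambda\ge h$ there, with equality somewhere. For two such lines, $\lambda_1-\lambda_2$ is nonpositive at one point of $(-r,r)$ and nonnegative at another, so it has a zero.

The line of a chord which can be prolonged at both ends supports two disjoint charts from $\mathcal Q$. At most one line supports a given pair of disjoint charts, because two such lines would meet twice. Each line contains only countably many chords.
\end{proof}

\section{Necessary and sufficient conditions for existence and uniqueness}\label{sec:exist}

\subsection{Admissibility conditions}
Let $A\subset\bd$ be measurable. An \emph{admissible matching} of $A$ is an at most countable, possibly empty, family of ordered pairs $(a_i,b_i)$ of distinct points of $\bd$ which satisfies the three conditions below. The labelling of the pairs is disregarded.

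\medskip
$\bullet$ {\bf Condition (M1).} We have $\sum_i|a_i-b_i|<\infty$ and $\sum_i\cur{[a_i,b_i]}\sim\cur A$. That is,
\[
\sum_i\big(\varphi(b_i)-\varphi(a_i)\big)=\int_A\partial_\tau\varphi\,d\cH,\qquad
\sum_i\int_{[a_i,b_i]}\omega_j\cdot dx=\int_A\omega_j\cdot\tau\,d\cH
\]
for all $\varphi\in C^\infty(\R^2)$ and all $j$.

\medskip
$\bullet$ {\bf Condition (M2).} Every segment $[a_i,b_i]$ is a chord.

\medskip
$\bullet$ {\bf Condition (M3).} Every finite subfamily of these oriented chords is a shortest network.

\medskip
If $\Omega$ is simply connected, Lemma \ref{lem:reduce} shows that (M3) is cyclical monotonicity for the geodesic distance: for all distinct indices $i_1,\dots,i_n$, with $i_{n+1}=i_1$,
\[
\sum_{k=1}^n|a_{i_k}-b_{i_k}|\le\sum_{k=1}^n d(a_{i_k},b_{i_{k+1}}).
\]

\subsection{The case of integrable data}
We begin with a single level.

\begin{proposition}\label{prop:match}
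Assigning to a set its suitably oriented chords is a bijection from the solution sets for $A$ onto the admissible matchings of $A$.
\end{proposition}

\begin{proof}
Let $E$ be a solution set. Then $S_A(E)=D^\perp\chi_E=\sum_i\cur{[a_i,b_i]}$, where $[a_i,b_i]$ are the chords of $E$, oriented by this identity, and $\sum_i|a_i-b_i|=m(A)$. This gives (M1) and (M2). If a finite subfamily were not shortest, we could replace it and obtain a measure homologous to $\cur A$ of mass less than $m(A)$. This contradicts Lemma \ref{lem:beck}, so (M3) holds. The map is injective because $S_A(E)$ determines $E$.

Conversely, take an admissible matching and put $S=\sum_i\cur{[a_i,b_i]}$. By (M1) and Lemma \ref{lem:beck}, $S=S_A(w)$ with $w$ integer valued. By (M2), $|S|(\bd)=0$, so $Tw=\chi_A$. Let $F$ be any minimizing set for $A$. Let $\Gamma_n$ consist of the first $n$ chords and put $R_n=S-\cur{\Gamma_n}$, so that $\|R_n\|\to0$. The measure $S_A(F)-R_n$ is integer rectifiable and homologous to $\cur{\Gamma_n}$. By (M3) and Lemma \ref{lem:reduce},
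\[
L(\Gamma_n)\le\|S_A(F)-R_n\|\le m(A)+\|R_n\| .
\]
In the limit we obtain
\[
J_A(w)=\|S\|\le\sum_i|a_i-b_i|\le m(A).
\]
So equality holds throughout, and $w=\chi_E$ for a solution set $E$ by Lemma \ref{lem:basic}(3). Moreover, $\sum_i\cH\llcorner[a_i,b_i]=|S|=\cH\llcorner(\Omega\cap\partial E)$. Hence the matching lists each chord of $E$ exactly once, with the right orientation.
\end{proof}

We now have to assemble solution sets of different levels. They need not be nested, and infinite unions or intersections may destroy their traces. We avoid this difficulty by integrating a measurable selection. We use the Jankov--von Neumann theorem \cite[18.1, 21.10]{Ke}: if $X$ is a Polish space and $\mathcal G\subset\R\times X$ is Borel, then the projection of $\mathcal G$ to $\R$ is Lebesgue measurable, and on it there is a Lebesgue measurable map whose graph lies in $\mathcal G$.

Here is our first main result.

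\begin{theorem}\label{thm:L1}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $g\in L^1(\bd)$. Problem \eqref{LGP} has a solution if and only if $A_t=\{g>t\}$ has an admissible matching for a.e.\ $t\in\R$. In that case, the solution is unique if and only if this matching is unique for a.e.\ $t$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:match} we may replace admissible matchings by solution sets.

\emph{Step 1.} Let $u$ be a solution. By Lemma \ref{lem:basic}(2) and \eqref{trace}, $\{u>t\}$ is a solution set for $A_t$ whenever $\{g=t\}$ is null, hence for a.e.\ $t$. If almost all solution sets are unique, they determine $u$.

\emph{Step 2.} Suppose that solution sets exist for a.e.\ $t$. Let $X$ be the space of measurable subsets of $\Omega$ with the $L^1$ metric, and let
\[
\mathcal G=\{(t,E)\in\R\times X:\ P(E;\Omega)=J_{A_t}(E)=m(A_t)\}.
\]
Thus $(t,E)\in\mathcal G$ means that $E$ is a solution set for $A_t$. The set $\mathcal G$ is Borel. Indeed, $t\mapsto\chi_{A_t}$ is right continuous in $L^1(\bd)$, the function $m$ is continuous, and both $P(\cdot\,;\Omega)$ and $(A,E)\mapsto J_A(E)$ are lower semicontinuous. Let $t\mapsto E_t$ be a measurable selection. Put
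\[
w_t=\chi_{E_t}-\chi_{(-\infty,0)}(t),\qquad g_t=Tw_t=\chi_{A_t}-\chi_{(-\infty,0)}(t).
\]
Then $\int g_t\,dt=g$ and $\int\|g_t\|_{L^1}dt=\|g\|_{L^1}$. Since $|Dw_t|(\Omega)=m(g_t)\le\|g_t\|_{L^1}$, the Poincar\'e inequality for $\bar w_t$ gives $\|w_t\|_{L^1}\le C\|g_t\|_{L^1}$. Hence $u=\int_\R w_t\,dt$ exists in $L^1(\Omega)$.

The measure $\mu=\int|Dw_t|\,dt$ is concentrated on $\Omega$ and has mass $\int m(A_t)\,dt=m(g)$. Integrating the Gauss--Green formula for $w_t$ over $t$, we get
\[
\Big|\int_\Omega u\dv\xi\,dx-\int_{\bd}g\,\xi\cdot\nu\,d\cH\Big|\le\int_\Omega|\xi|\,d\mu\qquad\text{for all }\xi\in C^1_c(\R^2;\R^2).
\]
Fields supported in $\Omega$ show that $u\in BV(\Omega)$ and $|Du|(\Omega)\le m(g)$. General fields then show that the variation of $(Tu-g)\nu\,\cH\llcorner\bd-Du$ is at most $\mu$. As $\mu(\bd)=0$, we have $Tu=g$. So $u$ is a solution.

\emph{Step 3.} The union and the intersection of two solution sets for $A_t$ are solution sets, by Lemma \ref{lem:basic}(1). Hence the set $I$ of levels with more than one solution set is the projection of the Borel set
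\[
\{(t,E,F):\ (t,E),(t,F)\in\mathcal G,\ |E\setminus F|=0<|F\setminus E|\}.
\]
Select such pairs $(E_t,F_t)$ measurably on $I$. Off $I$, keep the selection of Step 2 and put $F_t=E_t$. Step 2 gives two solutions whose integrals over $\Omega$ differ by $\int_I|F_t\setminus E_t|\,dt$. They are distinct unless $I$ is null.
\end{proof}

If $g\in BV(\bd)$, then for a.e.\ $t$ the set $A_t$ is elementary up to a null set. Proposition \ref{prop:net} then gives the following form of the theorem.

\begin{corollary}\label{cor:BV}
Let $g\in BV(\bd)$, not necessarily continuous. Problem \eqref{LGP} has a solution if and only if, for a.e.\ $t$, some shortest network $\Gamma_t$ spanning $A_t$ satisfies $\cH(\Gamma_t\cap\bd)=0$. The solution is unique if and only if there is just one such network for a.e.\ $t$. If $\Omega$ is simply connected, the networks to be tested are those given by \eqref{assign}.
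\end{corollary}

\subsection{The case of continuous data}
In this subsection $g\in C(\bd)$. Almost every nontrivial set $A_t$ may have infinitely many components. Nevertheless, we shall see that finite networks suffice.

Given $s<t$, there are elementary sets $B$ with
\begin{equation}\label{sep}
A_t\subset B\subset A_s,
\end{equation}
because the compact set $\{g\ge t\}$ is covered by finitely many arcs contained in $A_s$. The ends of such a set lie in $\{s\le g\le t\}$. An \emph{$(s,t)$-network} is a shortest network spanning some elementary set which satisfies \eqref{sep}. We introduce two conditions.

\medskip
$\bullet$ {\bf Condition (E).} For all $s<t$ there is an $(s,t)$-network $\Gamma$ such that $s\le g\le t$ at $\cH$-\emph{almost every} point of $\Gamma\cap\bd$.

\medskip
$\bullet$ {\bf Condition (C).} For all $s<t$ there is an $(s,t)$-network $\Gamma$ such that $s\le g\le t$ at \emph{every} point of $\Gamma\cap\bd$.

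\begin{lemma}\label{lem:nec}
Let $u$ be a solution and let $B$ be any elementary set satisfying \eqref{sep}. There is a minimizing set $F$ for $B$ with $\{u>t\}\subset F\subset\{u>s\}$. Its network is as required in (E). If $u\in C(\cl)$, it is as required in (C).
\end{lemma}

\begin{proof}
Take any minimizing set $F_0$ for $B$ and put $F=(F_0\cup\{u>t\})\cap\{u>s\}$. It is minimizing for $B$ by Lemma \ref{lem:basic}. By \eqref{trace}, $T\chi_F=1=\chi_B$ a.e.\ on $\{g>t\}$ and $T\chi_F=0=\chi_B$ a.e.\ on $\{g<s\}$. Now we apply \eqref{contact}. If $u\in C(\cl)$ and $g(p)\notin[s,t]$, then $\chi_F$ and $\chi_B$ equal the same constant near $p$. So $p\notin\spt S_B(F)$.
\end{proof}

For the converse we build approximate solutions. An $L^1$ limit could lose the trace, so we truncate each approximation against the preceding one to force uniform convergence.

\begin{proposition}\label{prop:suff}
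If (E) holds, then \eqref{LGP} has a solution. If (C) holds, it has a solution in $C(\cl)$.
\end{proposition}

\begin{proof}
After an increasing affine change of $g$, we may assume that $0<g<1$.

\emph{Step 1.} Fix $n\ge1$ and put $\eps_n=2^{-n}$. For $0\le k<2^n$, apply (E) to the pair $(k\eps_n,(k+1)\eps_n)$. By Proposition \ref{prop:net} we get an elementary set $B_k$ and a minimizing set $F_k$ for $B_k$ with
\begin{equation}\label{Fk}
T\chi_{F_k}=1\ \text{ a.e. on }\{g>(k+1)\eps_n\},\qquad T\chi_{F_k}=0\ \text{ a.e. on }\{g<k\eps_n\}.
\end{equation}
Put $f_n=\eps_n\sum_k\chi_{B_k}$ and $u_n=\eps_n\sum_k\chi_{F_k}$. The sets $B_k$ decrease with $k$, so by Lemma \ref{lem:basic}(2)
\[
J_{f_n}(u_n)\le\eps_n\sum_kJ_{B_k}(F_k)=\eps_n\sum_km(B_k)=m(f_n).
\]
Thus $u_n$ is a minimizer for $f_n$, and hence a solution for the datum $g_n:=Tu_n$. By \eqref{Fk}, $|g_n-g|\le\eps_n$ a.e.

\emph{Step 2.} Define $v_1=u_1$ and
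\[
v_{n+1}=\big(u_{n+1}\vee(v_n-2\eps_n)\big)\wedge(v_n+2\eps_n).
\]
We have $g_n-2\eps_n\le g_{n+1}\le g_n+2\eps_n$. By induction and Lemma \ref{lem:basic}(1), $v_n$ is a minimizer for $g_n$ with trace $g_n$. Since $|v_{n+1}-v_n|\le2\eps_n$, the sequence converges to a function $u$ with $|u-v_n|\le4\eps_n$. By lower semicontinuity,
\[
J_g(u)\le\liminf_nJ_{g_n}(v_n)=\lim_nm(g_n)=m(g).
\]
In particular $u\in BV(\Omega)$. The trace preserves order, so $|Tu-g_n|\le4\eps_n$ for all $n$. Hence $Tu=g$, and $u$ is a solution.

\emph{Step 3.} Assume that the networks in Step 1 were given by (C), and let $p\in\bd$. If $g(p)\notin[k\eps_n,(k+1)\eps_n]$, then $S_{B_k}(F_k)$ vanishes in a chart around $p$. So $\chi_{F_k}$ equals the constant $\chi_{B_k}(p)$ near $p$. It follows that $|u_n-g(p)|\le\eps_n$ near $p$. By induction the same holds for $v_n$. Indeed, near $p$ the function $v_{n+1}$ is obtained by truncating $u_{n+1}$ to an interval which contains $g(p)$. Thus for every $n$ we have $|u-g(p)|\le5\eps_n$ near $p$, and $u$ has the essential limit $g(p)$ at $p$.

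Suppose that $u$ has no essential limit at some $x\in\Omega$. Then, for some $s<t$, the point $x$ lies on a chord of $\{u>s\}$ and on a chord of $\{u>t\}$. By \eqref{nested} these chords coincide. Every neighbourhood of an endpoint of this chord meets both $\{u\le s\}$ and $\{u>t\}$ in sets of positive area, contrary to what we have just proved. So $u$ has an essential limit at every point of $\cl$, and these limits define a continuous representative.
\end{proof}

\begin{proposition}\label{prop:uniq}
If \eqref{LGP} has a solution $u\in C(\cl)$, then $u$ is the only minimizer of $J_g$.
\end{proposition}

\begin{proof}
Let $v\ne u$ be another minimizer. Changing all signs if necessary, we find $a<b<c$ such that $\{u<a\}\cap\{v>c\}$ has positive area. Take an elementary set $B$ with $A_c\subset B\subset A_b$. By Lemma \ref{lem:basic} there is a minimizing set $F\supset\{v>c\}$ for $B$. Let $W$ be a connected component of $F$ which meets $\{u<a\}$.

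We claim that $\sup_Wu\ge b$. Otherwise $\overline W\cap\bd\subset\{g<b\}$ is disjoint from $B$. Each chord of $F$ bounds exactly one of the sets $W$ and $F\setminus W$. Therefore $J_B(F\setminus W)=J_B(F)-P(W;\R^2)<J_B(F)$, which is impossible.

Let $s\in(a,b)$. The connected open set $W$ meets both $\{u<s\}$ and $\{u>s\}$, so it contains a point of some chord $\sigma_s$ of $\{u>s\}$. By continuity, $u=s$ on the closed segment $\sigma_s$. By Lemma \ref{lem:basic}, $F\cap\{u>s\}$ is a minimizing set for $B$. It agrees with $\{u>s\}$ in $W$, so $\sigma_s$ is one of its chords.

Consider the network of $F\cap\{u>s\}$. Near each point of the open chord it coincides with $\sigma_s$. The endpoints of its curves lie in $\{g\ge b\}$, hence not on $\sigma_s$. So one of its simple curves runs along the whole of $\sigma_s$ and continues past both endpoints. By Lemma \ref{lem:local}(2), $\sigma_s$ can be prolonged within $\cl$ at both ends. The chords $\sigma_s$, $a<s<b$, are distinct, and this contradicts Lemma \ref{lem:support}.
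\end{proof}

Lemma \ref{lem:nec} and Propositions \ref{prop:suff} and \ref{prop:uniq} prove our second main result.

\begin{theorem}\label{thm:C}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $g\in C(\bd)$.

(1) Problem \eqref{LGP} has a solution if and only if (E) holds.

(2) Problem \eqref{LGP} has a solution in $C(\cl)$ if and only if (C) holds. In this case it has no other solution in $BV(\Omega)$.

Moreover, each of the two conditions, if it holds, holds for every choice of the elementary sets in \eqref{sep}.
\end{theorem}

In particular, non-existence is always detected by a single pair $s<t$ and a single elementary set. In a simply connected domain, it is detected by one finite problem \eqref{assign}.

\begin{remark}\label{rem:DRS}
The hypotheses of \cite{DRS} imply (C). There $\Omega$ is simply connected, and $|\partial_\tau g|$ is concentrated on open arcs of strict monotonicity. The hypotheses provide a bijection $\mathbf T$ from the increasing arcs onto the decreasing ones, continuous on each arc, such that $g\circ\mathbf T=g$ and each $[x,\mathbf T(x)]$ is a chord. This map is optimal for the Euclidean cost \cite[Propositions 3.14 and 4.13]{DRS}, so its graph is cyclically monotone. For a.e.\ $r$, the set $\{g=r\}$ is finite and contained in these arcs. Since $d(x,y)\ge|x-y|$, with equality on chords, the chords of level $r$ solve \eqref{assign} for $B=A_r$. Taking $r\in(s,t)$ gives (C). Thus Theorem \ref{thm:C}(2) covers the existence, uniqueness and continuity statements of \cite[Theorems 3.18, 4.5, 4.10, 4.15 and 4.17]{DRS}.
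\end{remark}

\begin{example}\label{ex:annulus}
In polar coordinates, let $\Omega=\{1<r<R,\ 0<\theta<\pi\}$ and $g=\min\{\theta/\alpha,\,1,\,(\pi-\theta)/\alpha\}$, where $0<\alpha<\pi/2$. In \cite[Example 4.11]{DRS} existence is obtained when $R(1-\cos\alpha)<1+\cos\alpha$. We claim that a solution exists if and only if
\begin{equation}\label{threshold}
R(1-\cos\alpha)\le1+\frac\pi2-\alpha .
\end{equation}

Let $0<t<1$ and $\theta=t\alpha$. The set $A_t$ consists of two arcs, so there are two matchings in \eqref{assign}. One uses two radial chords and costs $2(R-1)$. The other uses the inner boundary arc, of length $\pi-2\theta$, and a geodesic of length at least $2R\cos\theta$, with equality if $R\sin\theta\ge1$. If $R\sin\theta<1$, then $R\cos\theta>R-1$ and the radial matching is the better one. So in all cases the radial matching is optimal exactly when
\[
R-1\le\frac\pi2-\theta+R\cos\theta .
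\]
The other matching meets $\bd$ in positive length. The right-hand side decreases in $\theta$, so Corollary \ref{cor:BV} gives \eqref{threshold}. When \eqref{threshold} holds, so does (C), and the solution is unique and continuous.
\end{example}

\section{Conditions on the domain for existence and uniqueness}\label{sec:geom}

\subsection{Domains in which all continuous data are solvable}
Strict convexity is the planar form of the condition of \cite{SWZ}, where solutions are continuous up to the boundary. For solutions in the trace sense the exact condition is weaker.

\begin{theorem}\label{thm:all}
For a bounded Lipschitz domain $\Omega\subset\R^2$ the following are equivalent:

(1) the set $Z$ defined in \eqref{Z} satisfies $\cH(Z)=0$;

(2) \eqref{LGP} has a solution for every $g\in L^1(\bd)$ which is continuous at a.e.\ point;

(3) \eqref{LGP} has a solution for every $g$ which is the restriction of a function in $C^\infty(\R^2)$.
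\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{lem:local}(1) and \eqref{contact}, every minimizing set for an elementary set $B$ has trace $\chi_B$. Let $u$ be a minimizer for $g$, let $B\subset A_t$ be an arc, and let $F$ be a minimizing set for $B$. By Lemma \ref{lem:basic}, $F\cap\{u>t\}$ is also minimizing for $B$, so its trace is $\chi_B$. By \eqref{trace}, $Tu\ge t$ a.e.\ on $B$. Taking rational $t$ and arcs from a countable base, we get $Tu\ge g$ at a.e.\ continuity point of $g$. The same argument applies to $-g$ and $-u$. This proves (2), and (2) obviously implies (3).

Assume now that $\cH(Z)>0$. Let $Z_\rho\subset\bd$ be the closed set of centres of open half-discs of radius $\rho$ contained in $\Omega$. Then $\cH(Z_\rho)>0$ for some $\rho>0$. Take a chart $Q$ of diameter less than $\rho$, centred at a point of the support of $\cH\llcorner Z_\rho$. For $z\in Z_\rho\cap Q$, the line containing the diameter of the half-disc supports $Q$. By Lemma \ref{lem:support}, it is the graph of an affine function $\lambda_z\ge h$ with $\lambda_z(z_1)=h(z_1)$.

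Let $\beta\in C_c^\infty(-\eps,\eps)$ be even and nonincreasing on $[0,\eps)$, with $\beta(0)=1$. Put $g=\beta(x_1)$ on $\bd\cap Q$ and $g=0$ elsewhere. For $\eps<r$ this is the restriction of a smooth function. For $0<t<1$, the set $A_t$ is the arc over an open interval $I_t\ni0$. A shortest network spanning $A_t$ has length at most $\cH(A_t)\le C\eps$. If $\eps$ is small, it therefore has no closed curves and consists of one curve contained in $Q$. By Lemma \ref{lem:string}, this curve is the graph of the least concave majorant $k$ of $h$ on $\overline{I_t}$. Since $h\le k\le\lambda_z$, the curve contains every $z\in Z_\rho\cap A_t$, and these points form a set of positive length. By Corollary \ref{cor:BV} there is no solution, so (3) fails.
\end{proof}

For instance, $Z$ is finite for every Lipschitz domain which is a finite union of discs. Such a domain may have reflex corners and any number of holes.

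\subsection{Uniqueness for continuous data}
Proposition \ref{prop:uniq} needs a continuous solution. Under the exterior disc condition, which holds in all convex domains and all $C^{1,1}$ domains, continuity of the datum is enough.

\begin{theorem}\label{thm:unique}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain satisfying the exterior disc condition.

(1) For $g\in C(\bd)$, Problem \eqref{LGP} has at most one solution.

(2) For $g\in W^{1,1}(\bd)$, a solution exists if and only if, for a.e.\ $t$, some shortest network spanning $A_t$ consists of chords joining ends of $A_t$. This solution belongs to $C(\cl)$.
\end{theorem}

\begin{proof}
(1) Suppose that $u,v$ are solutions and that $\{u<a\}\cap\{v>b\}$ has positive area for some $a<b$. Choose $a<s_1<t_1<s_2<t_2<b$ and elementary sets with $A_{t_i}\subset B_i\subset A_{s_i}$. Lemma \ref{lem:nec} gives minimizing sets $F_i$ for $B_i$ with
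\[
\{u>t_1\}\subset F_1\subset\{u>s_1\},\qquad\{v>t_2\}\subset F_2\subset\{v>s_2\}.
\]
The set $G=F_2\setminus F_1$ has positive area. We have $B_2\subset B_1$, and $T\chi_{F_2}\le T\chi_{F_1}$ by \eqref{trace}. Put $F_1'=F_1\cup F_2$ and $F_2'=F_1\cap F_2$. Then $F_i'$ is a minimizing set for $B_i$ with the same trace as $F_i$. So the networks $\Gamma_i,\Gamma_i'$ of $F_i,F_i'$ meet $\{g\notin[s_i,t_i]\}$ in a null set, and their curves have no endpoints there. Since $G=F_1'\setminus F_1=F_2\setminus F_2'$, the nonempty compact set $K=\spt D\bar\chi_G$ satisfies
\[
K\subset\Gamma_i\cup\Gamma_i'\qquad\text{for both }i=1\text{ and }i=2 .
\]

Let $p$ be a point of $K$ farthest from the origin. We claim that near $p$ the set $K$ lies on a line. If $p\in\Omega$, this follows from \eqref{nested} for $F_1\subset F_1'$. If $p\in\bd$, choose $i$ with $g(p)\notin[s_i,t_i]$ and fix an exterior disc at $p$. By Lemma \ref{lem:local}(3), every curve of $\Gamma_i$ or $\Gamma_i'$ through $p$ lies, near $p$, on the tangent to this disc. The finitely many other curves avoid a neighbourhood of $p$. This proves the claim.

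Thus $\bar\chi_G$ is constant on each of two complementary half-discs centred at $p$. The constants differ, because $p\in K$. So $K$ contains a segment with midpoint $p$, contrary to the choice of $p$.

(2) The condition on the networks implies (C): take $B=A_r$ for a suitable $r\in(s,t)$. By Theorem \ref{thm:C} it only remains to prove that this condition is necessary. Let $u$ be a solution. For a.e.\ $t$ the set $\{g=t\}$ is finite, and we consider only such $t$. The network $\Gamma_t$ of $\{u>t\}$ then meets $\bd$ in a null set. By Lemma \ref{lem:local}(3) its curves are locally straight, so they are segments joining ends of $A_t$.

Call $t$ exceptional if one of these segments, say $\sigma_t$, is not a chord. Then there is $Q\in\mathcal Q$ such that the line $\ell_t$ of $\sigma_t$ supports $Q$, and $\ell_t\cap Q$ lies in the relative interior of $\sigma_t$. Suppose that $s$ and $t$ are assigned the same $Q$. By Lemma \ref{lem:support}, $\sigma_s$ and $\sigma_t$ have a common interior point $z$. It follows that $\ell_s=\ell_t$: by \eqref{nested} if $z\in\Omega$, and by tangency to an exterior disc if $z\in\bd$.

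Hence all segments assigned to $Q$ lie on one line and contain a common subsegment. Their union $I_Q$ is covered, up to two points, by countably many of them. So $I_Q\cap\bd$ is null. Every exceptional $t$ belongs to $\bigcup_Qg(I_Q\cap\bd)$, and this set has Lebesgue measure zero because $g$ is absolutely continuous.
\end{proof}

We finish by showing that the exterior disc condition cannot be dropped. We use the fact that $(\cl,d)$ is a CAT(0) space when $\Omega$ is simply connected \cite{Bi}. In particular, a locally shortest curve is then the unique geodesic between its endpoints. As in Brothers' example (see \cite{MRS}), non-uniqueness comes from a tie between the two pairs of opposite sides of a square. In that example the level lines are brought to the vertices by jumps of the datum. Here they are brought there by reflex corners.

\begin{example}[A polygon]\label{ex:polygon}
Let $K$ be the closed pentagon with consecutive vertices $(1,1)$, $(2,0)$, $(1,-1)$, $(3,-\frac12)$, $(3,\frac12)$, and let
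\[
\Omega=\big((-3,3)\times(-2,2)\big)\setminus\big(K\cup(-K)\big).
\]
This is a simply connected polygon. Let $\beta$ be smooth, equal to $0$ on $(-\infty,0.6]$ and to $1$ on $[0.9,\infty)$, and strictly increasing in between. Put $g=0$ on $\bd\cap(K\cup(-K))$ and $g=\beta(|x_2|)$ on the rest of $\bd$. Then $g$ is the restriction of a smooth function.

For $0<t<1$ and $y=\beta^{-1}(t)$, the set $A_t$ consists of two arcs with ends $(\pm3,\pm y)$. By Lemma \ref{lem:string}, the broken lines
\[
(3,y),\ (1,1),\ (-1,1),\ (-3,y)\qquad\text{and}\qquad(3,y),\ (1,1),\ (1,-1),\ (3,-y)
\]
are locally shortest, hence they are geodesics. Together with their mirror images they realize the two matchings in \eqref{assign}. They have the same length, and each meets $\bd$ in four points. By Corollary \ref{cor:BV} there are two distinct solutions, and by convexity there are infinitely many.

For every solution $u$ and a.e.\ $t\in(0,1)$, two sides of the square $[-1,1]^2$ are chords of $\{u>t\}$. So different levels share a chord, and every solution is discontinuous inside $\Omega$. In particular, (E) holds here and (C) does not.
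\end{example}

\begin{example}[A domain of class $C^{1,\alpha}$ for all $\alpha<1$]\label{ex:holder}
We modify Example \ref{ex:polygon}, symmetrically in both axes. Consider the symmetric Cantor set in $[0,1]$ whose $n$-th generation consists of $2^n$ intervals of length $2^{-n}/(n+1)$. It is a null set. Its Cantor function $\psi$ increases by at most $2^{1-n}$ on any interval of that length. So $\psi$ is H\"older continuous with every exponent $\alpha<1$.

In a suitable chart, the corner of $K$ at $(1,1)$ is the graph of $-\kappa|x|$. On a small interval $[-\eps,\eps]$, replace this function by the even concave function $k$ with the same end values and
\[
k'(x)=\kappa-2\kappa\,\psi\Big(\frac{x+\eps}{2\eps}\Big).
\]
Let $\varphi\ge0$ be a small smooth function which is positive exactly on the gaps of the rescaled Cantor set. We take the graph of $h=k-\varphi$ as the new boundary, and do the same at the other three reflex corners. We round the remaining corners smoothly, in small neighbourhoods where $g$ is constant and which the geodesics do not visit. The new boundary is $C^{1,\alpha}$ for every $\alpha<1$.

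For small $\eps$, consider the curve which leaves $(3,y)$ along the upper tangent to the graph of $k$, and follows that graph until it is parallel to the original $x_1$-axis. It can be continued in two ways. It may go straight on and reach $(-3,y)$ symmetrically. Or it may follow the graph until it is parallel to the $x_2$-axis, go straight down, and reach $(3,-y)$ symmetrically. Both curves meet the boundary in null sets, and they bend only at points of the boundary. By Lemma \ref{lem:string} they are locally shortest, hence geodesics.

The difference of their lengths does not depend on $y$, and it tends to $0$ with $\eps$. Inserting or removing a thin vertical strip along $\{x_1=0\}$ changes only the first length, so we can make the two lengths equal. As before, Corollary \ref{cor:BV} gives infinitely many solutions for a smooth datum, all discontinuous in $\Omega$. Thus the class $C^{1,1}$ in Theorem \ref{thm:unique} is optimal in the H\"older scale, both for uniqueness and for continuity.
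\end{example}

\end{document}
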